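\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\coloring}{\textsf{3-Coloring}}
\DeclareMathOperator*{\E}{\mathbf{E}}

\begin{document}

\title{A short proof of $\NP$-hardness for approximating 3-Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austrin, O'Donnell, Tan, and Wright proved that properly 3-coloring a
$(\frac{16}{17}+\eps)$ fraction of the edges of a 3-colorable graph is
$\NP$-hard. We give a short proof of their theorem, directly from Label Cover.
It yields the slightly stronger constant $\frac{31}{33}$, and a small addition
improves this to $\frac{14}{15}$.
\end{abstract}

\section{Introduction}

In the \coloring{} problem we assign one of three colors to each vertex of a
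graph, aiming to make as many edges as possible bichromatic. This paper concerns
the case of \emph{perfect completeness}, in which the graph is promised to have
a proper 3-coloring. To \emph{$(1,s)$-decide} the problem is to distinguish such
graphs from those in which every 3-coloring makes less than an $s$ fraction of
the edges bichromatic. The main theorem of Austrin, O'Donnell, Tan, and Wright
is the following.

\begin{theorem}[\cite{AOTW14}]\label{thm:aotw}
Let $\eps>0$. It is $\NP$-hard to $(1,\frac{16}{17}+\eps)$-decide \coloring.
\end{theorem}

Our purpose is to give a simpler proof. The only result we take on trust is the
standard $\NP$-hardness of Label Cover, from which the original proof also
starts. What we prove is:

\begin{theorem}\label{thm:main}
Let $\eps>0$. It is $\NP$-hard to $(1,\frac{31}{33}+\eps)$-decide \coloring.
\end{theorem}

\noindent
Since $\frac{31}{33}=\frac{16}{17}-\frac1{561}$, this implies
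Theorem~\ref{thm:aotw}. The same lemmas, applied to a slightly larger graph,
give a further improvement:

\begin{theorem}\label{thm:four}
Let $\eps>0$. It is $\NP$-hard to $(1,\frac{14}{15}+\eps)$-decide \coloring.
\end{theorem}

Hardness for some unspecified $s<1$ is due to Petrank~\cite{Pet94}, and
Guruswami and Sinop~\cite{GS13} obtained $s=\frac{32}{33}+\eps$. On the
algorithmic side, semidefinite programming achieves a ratio of
about~$0.836$~\cite{GW04}. Ni~\cite{Ni26} recently gave a short gadget proof of
factor-$(\frac{27}{29}+\eps)$ hardness on general graphs. That reduction lacks
perfect completeness, and \cite{Ni26} lists $\frac{16}{17}$ as the best bound
known for 3-colorable graphs. Two other recent preprints establish the 4-to-1
and 2-to-1 Conjectures with perfect completeness~\cite{FMW26,Ope26}. Through a
reduction of~\cite{GS13}, the latter gives nearly optimal hardness for
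$k$-colorable graphs when $k$ is sufficiently large. We make no use of these
much deeper results.

\subsection{Our techniques}

The proof in~\cite{AOTW14} passes through a four-variable predicate called
\textsf{4NAT}. Arithmetizing it produces four kinds of correlation terms. The
Long Codes $f$ and $g$ cannot be folded in a coloring problem, so each term needs
its own estimate, and the one that is cubic in $g$ takes an appendix. The errors
are then balanced against Fourier expressions for two ``folding tests'', one on
$f$ and one on $g$.

We use three queries $f(x),g(y),g(z)$ and give them a common neighbor. This
creates a monochromatic edge whenever the three answers are \emph{rainbow},
meaning pairwise distinct. We also place a triangle on each set
$\{y,y+1,y+2\}$ in the domain of $g$. Soundness follows from two facts.
\begin{enumerate}
\item If a $\delta$ fraction of the triangle edges are monochromatic, then
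$(g(y),g(z))$ equals \emph{each} ordered pair of distinct colors with
probability at least $(1-3\delta)/9$. This is a union bound.
\item If the Label Cover instance has small optimum, then $f(x)$ is nearly
independent of the pair $(g(y),g(z))$. This is the usual H{\aa}stad calculation,
applied to the indicators of color classes.
\end{enumerate}
Whatever color $f(x)$ has, two ordered pairs complete it to a rainbow. A rainbow
therefore occurs with probability at least about $\frac29(1-3\delta)$, and we
choose the edge weights so that $\delta$ cancels. There is no predicate to
arithmetize and no cubic term in $g$. Moreover, the distribution of $f(x)$ is
irrelevant, so $f$ needs no folding test. The constants improve because less
weight is spent on triangles.

The new ingredients are the first fact and its combination with the second. The
others are borrowed. The three-query test and its decoding come from
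H{\aa}stad~\cite{Has01}. Its version over $\Z_3$ with perfect completeness is
described as folklore in~\cite{AOTW14}, citing Guruswami and Khot, and the same
kind of queries have been used for hypergraph coloring~\cite{Kho02,GHHSV14}.
Our Equation~\eqref{eq:expansion} appears in~\cite{AOTW14}, and stating soundness
as near-independence is in the spirit of Chan~\cite{Cha16}. The triangles, the
common-neighbor gadget, and the fourth query used for Theorem~\ref{thm:four} are
all from~\cite{AOTW14}, which also remarks on a three-query variant in the folded
setting. A common neighbor of three queries is part of a gadget in~\cite{Ni26}
as well.

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:test} describes the
test and proves the first fact, and Section~\ref{sec:fourier} proves the second.
Section~\ref{sec:hardness} deduces Theorem~\ref{thm:main} and then
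Theorem~\ref{thm:four}.

\section{Preliminaries}\label{sec:prelims}

Colors are elements of $\Z_3$. For $y\in\Z_3^n$ and $s\in\Z_3$, the string $y+s$
is obtained by adding $s$ to every coordinate of $y$.

\subsection{Definitions of problems}

\paragraph{\coloring:}
As in~\cite{AOTW14}, an instance is a graph with nonnegative edge weights summing
to~$1$, and the \emph{value} of a coloring is the total weight of its bichromatic
edges. (Hardness carries over to unweighted graphs;
see~\cite[Remark~2.6]{GS13}.)

\paragraph{Label Cover:}
An instance consists of a bipartite graph $(U\cup V,E)$, possibly with parallel
edges, and a map $\pi_e:[L]\to[K]$ for each $e\in E$. A labeling $\ell$ gives
each $u\in U$ a label in $[K]$ and each $v\in V$ a label in $[L]$. It
\emph{satisfies} $e=(u,v)$ if $\pi_e(\ell(v))=\ell(u)$. The \emph{optimum} is the
largest fraction of edges that a labeling satisfies. The PCP Theorem and the
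Parallel Repetition Theorem give:

\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]\label{thm:lc}
For every $\tau>0$ there are $K$ and $L$ for which it is $\NP$-hard to
distinguish Label Cover instances of optimum $1$ from those of optimum at most
$\tau^2$.
\end{theorem}

\subsection{Fourier analysis on $\Z_3$}

Put $\omega=e^{2\pi i/3}$. Every $A:\Z_3^n\to\{0,1\}$ has an expansion
\[
A(x)=\sum_{\alpha\in\Z_3^n}\hat A(\alpha)\,\omega^{\alpha\cdot x},
\qquad\text{where}\quad
\hat A(\alpha)=\E_x\bigl[A(x)\,\omega^{-\alpha\cdot x}\bigr].
\]
In particular $\hat A(0)=\E[A]$, and Parseval's identity gives
$\sum_\alpha|\hat A(\alpha)|^2=\E[A^2]\le1$. The \emph{support} of $\alpha$ is
its set of nonzero coordinates, and $\#\alpha$ is the size of the support. For
$\pi:[L]\to[K]$ and $\beta\in\Z_3^L$, define $\pi(\beta)\in\Z_3^K$ by
$\pi(\beta)_i=\sum_{j:\pi(j)=i}\beta_j$.

\section{The \coloring{} test}\label{sec:test}

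Fix a map $\pi:[L]\to[K]$, and let
\[
T_\pi=\bigl\{(x,y,z)\in\Z_3^K\times\Z_3^L\times\Z_3^L \;:\;
x_{\pi(j)}+y_j+z_j\neq0\text{ for all }j\in[L]\bigr\}.
\]
Three elements of $\Z_3$ sum to zero precisely when they are all equal or all
distinct. So the condition says that each \emph{column} $(x_{\pi(j)},y_j,z_j)$
contains exactly two distinct colors. To draw a uniform element of $T_\pi$,
choose $x\in\Z_3^K$, $y\in\Z_3^L$, and $\eta\in\{1,2\}^L$ uniformly and
independently, and set
\begin{equation}\label{eq:sample}
z_j=\eta_j-x_{\pi(j)}-y_j\qquad(j\in[L]).
\end{equation}
Since $y$ is uniform and independent of $(x,\eta)$, the string $z$ is also
uniform.

\begin{center}
\framebox{\coloring{} Test}
\end{center}
The input consists of arbitrary functions $f:\Z_3^K\to\Z_3$, $g:\Z_3^L\to\Z_3$,
and $h:T_\pi\to\Z_3$.
\begin{itemize}
\item Draw $(x,y,z)$ uniformly from $T_\pi$.
\item With probability $\frac9{11}$, pick one of $f(x)$, $g(y)$, $g(z)$ uniformly
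and check that it differs from $h(x,y,z)$.
\item With the remaining probability $\frac2{11}$, check that $g(y)\ne g(y+1)$.
\end{itemize}

We call $\{y,y+1,y+2\}$ the \emph{triangle} of $y$, and write
$\delta(g)=\Pr_y[g(y)=g(y+1)]$ for the fraction of triangle edges that are
monochromatic. The strings $y$ and $z$ need not be independent. Even so, when
$\delta(g)$ is small, each pair of distinct colors appears on them with
probability at least about $\frac19$.

\begin{lemma}\label{lem:triangle}
Let $g:\Z_3^L\to\Z_3$, let $b\neq c$ be colors, and let $(x,y,z)$ be uniform in
$T_\pi$. Then
\[
\Pr[g(y)=b,\ g(z)=c]\ \ge\ \frac{1-3\delta(g)}9.
\]
\end{lemma}

\begin{proof}
Let $\mu_a$ be the fraction of triangles from which color $a$ is missing. A
triangle that misses $0$, $1$, or $2$ colors has $0$, $1$, or $3$ monochromatic
edges, respectively. Averaging over triangles gives
$\mu_0+\mu_1+\mu_2\le3\delta(g)$. Each of $y$ and $z$ is uniform, so with
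probability at least
\[
1-\mu_b-\mu_c\ \ge\ 1-3\delta(g)
\]
the triangle of $y$ contains color $b$ and the triangle of $z$ contains
color~$c$. When this happens, independent uniform $s,t\in\Z_3$ satisfy $g(y+s)=b$
and $g(z+t)=c$ with probability at least~$\frac19$. Finally, $(y+s,z+t)$ has the
same distribution as $(y,z)$, because for each $s$ and $t$ the map
$(x,y,z)\mapsto(x-s-t,\,y+s,\,z+t)$ permutes $T_\pi$.
\end{proof}

\section{Fourier analysis}\label{sec:fourier}

We next show that if a Label Cover instance has small optimum, then on a typical
edge the first answer is nearly independent of the other two.

\begin{lemma}\label{lem:independence}
Take a Label Cover instance of optimum at most $\tau^2$, and any functions
$f_u:\Z_3^K\to\Z_3$ for $u\in U$ and $g_v:\Z_3^L\to\Z_3$ for $v\in V$. Fix colors
$a,b,c$. For each edge $e=(u,v)$, let $(x,y,z)$ be uniform in $T_{\pi_e}$ and put
\[
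\Delta_e=\Pr[f_u(x)=a,\ g_v(y)=b,\ g_v(z)=c]
-\Pr[f_u(x)=a]\cdot\Pr[g_v(y)=b,\ g_v(z)=c].
\]
Then $\E_{e\in E}|\Delta_e|\le\tau$.
\end{lemma}

\begin{proof}
Let $A_u$, $B_v$, $C_v$ be the indicator functions of $f_u^{-1}(a)$,
$g_v^{-1}(b)$, $g_v^{-1}(c)$. Fix $e=(u,v)$ and write $\pi=\pi_e$.
By~\eqref{eq:sample},
\[
\E\bigl[\omega^{\alpha\cdot x+\beta\cdot y+\gamma\cdot z}\bigr]
=\E\bigl[\omega^{(\alpha-\pi(\gamma))\cdot x}\bigr]\,
 \E\bigl[\omega^{(\beta-\gamma)\cdot y}\bigr]\,
 \E\bigl[\omega^{\gamma\cdot\eta}\bigr].
\]
This vanishes unless $\gamma=\beta$ and $\alpha=\pi(\beta)$. In that case it
equals $(-\frac12)^{\#\beta}$, as $\frac12(\omega+\omega^2)=-\frac12$. Hence
\begin{equation}\label{eq:expansion}
\E[A_u(x)B_v(y)C_v(z)]
=\sum_{\beta\in\Z_3^L}\hat A_u(\pi(\beta))\,\hat B_v(\beta)\,\hat C_v(\beta)
\left(-\tfrac12\right)^{\#\beta}.
\end{equation}
The same formula with the constant function $1$ in place of $A_u$ shows that the
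terms with $\pi(\beta)=0$ sum to $\hat A_u(0)\E[B_v(y)C_v(z)]$. So $\Delta_e$ is
the sum of the remaining terms. By Cauchy--Schwarz and
$\sum_\beta|\hat C_v(\beta)|^2\le1$,
\begin{equation}\label{eq:cs}
\Delta_e^2\ \le\sum_{\beta:\,\pi(\beta)\ne0}
|\hat A_u(\pi(\beta))|^2\,|\hat B_v(\beta)|^2\,4^{-\#\beta}.
\end{equation}

Now label the vertices independently at random. Each $u\in U$ draws
$\alpha\in\Z_3^K$ with probability $|\hat A_u(\alpha)|^2$, and each $v\in V$
draws $\beta\in\Z_3^L$ with probability $|\hat B_v(\beta)|^2$; any leftover
probability goes to the zero string. Each vertex then takes as its label a
uniform element of the support of its string, or the label $1$ if the string is
zero.

Suppose the endpoints of $e$ draw strings with $\alpha=\pi_e(\beta)\ne0$. Every
element of the support of $\alpha$ has a preimage under $\pi_e$ in the support of
$\beta$. Thus $e$ is satisfied with conditional probability at least
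$1/\#\beta\ge4^{-\#\beta}$. By~\eqref{eq:cs}, its overall probability of being
satisfied is at least $\Delta_e^2$. No labeling satisfies more than a $\tau^2$
fraction of the edges, so $(\E_e|\Delta_e|)^2\le\E_e[\Delta_e^2]\le\tau^2$.
\end{proof}

\section{Hardness of \coloring}\label{sec:hardness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\tau=\eps/2$ and take a Label Cover instance from Theorem~\ref{thm:lc}. The
vertex set of our graph is the disjoint union of a copy of $\Z_3^K$ for each
$u\in U$, a copy of $\Z_3^L$ for each $v\in V$, and a copy of $T_{\pi_e}$ for
each $e\in E$. A coloring is thus a family of functions $f_u$, $g_v$, $h_e$.
Consider choosing $e=(u,v)\in E$ uniformly and running the \coloring{} test on
$f_u,g_v,h_e$ with $\pi=\pi_e$. This compares the colors of two distinct
vertices. We join each pair that can be compared by an edge, weighted by the
probability that it is compared. The value of a coloring is then its probability
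of passing. Since $K$ and $L$ are constants, the graph is built in polynomial
time.

\paragraph{Completeness}
Suppose $\ell$ satisfies every edge, and set $f_u(x)=x_{\ell(u)}$ and
$g_v(y)=y_{\ell(v)}$. Then $g_v(y+1)\neq g_v(y)$ always. For $e=(u,v)$ and
$(x,y,z)\in T_{\pi_e}$, the triple $(f_u(x),g_v(y),g_v(z))$ is the column indexed
by $\ell(v)$, so it contains only two colors. Let $h_e(x,y,z)$ be the third. This
coloring has value~$1$.

\paragraph{Soundness}
Suppose the optimum is at most $\tau^2$, and fix any coloring. Let $e=(u,v)$ be
uniform in $E$ and let $(x,y,z)$ be uniform in $T_{\pi_e}$. Put
\[
\delta=\E_e[\delta(g_v)],\qquad
R=\Pr[(f_u(x),g_v(y),g_v(z))\text{ is rainbow}].
\]
Apply Lemma~\ref{lem:independence} and then Lemma~\ref{lem:triangle} to each of
the six rainbow triples $(a,b,c)$. Every color is the first entry of exactly two
of them, so
\begin{equation}\label{eq:rainbow}
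R\ \ge\sum_{(a,b,c)\text{ rainbow}}
\E_e\left[\Pr_x[f_u(x)=a]\cdot\frac{1-3\delta(g_v)}9\right]-6\tau
\ =\ \frac29(1-3\delta)-6\tau.
\end{equation}
When the three answers are rainbow, one of them equals $h_e(x,y,z)$. The
monochromatic edges therefore have total weight at least
\[
\frac9{11}\cdot\frac R3+\frac2{11}\,\delta
\ \ge\ \frac2{33}(1-3\delta)-\frac{18}{11}\,\tau+\frac2{11}\,\delta
\ =\ \frac2{33}-\frac{18}{11}\,\tau
\ >\ \frac2{33}-\eps.
\]
So every coloring has value less than $\frac{31}{33}+\eps$.
\end{proof}

This also completes the proof of Theorem~\ref{thm:aotw}.

\subsection{A fourth query}

To reach $\frac{14}{15}$ we add the fourth string of the \textsf{TwoPair}
distribution of~\cite{AOTW14}. The analysis needs only
inequality~\eqref{eq:rainbow}.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $(x,y,z)\in T_\pi$. In the column $(x_{\pi(j)},y_j,z_j)$ one color occurs
twice and another occurs once. Let $w_j$ be the latter, so that
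$(x_{\pi(j)},y_j,z_j,w_j)$ contains two colors twice each. Deleting any one of
these four entries leaves a triple with exactly two colors, in which the deleted
color occurs once. It follows that $(x,y,z)\mapsto(x,y,w)$ and
$(x,y,z)\mapsto(x,w,z)$ are involutions of $T_\pi$. In particular, they preserve
the uniform distribution.

Change the test as follows. With probability $\frac45$, compare $h(x,y,z)$ with
a uniformly chosen one of $f(x),g(y),g(z),g(w)$. With probability $\frac15$,
compare $g(y)$ with $g(y+1)$. Build the graph as before, again with
$\tau=\eps/2$. Completeness is unchanged, because $w_j$ adds no new color to its
column.

For soundness, define $R$ and $\delta$ as before, so that~\eqref{eq:rainbow}
holds. Each of the triples
\[
(f_u(x),g_v(y),g_v(z)),\qquad
(f_u(x),g_v(y),g_v(w)),\qquad
(f_u(x),g_v(w),g_v(z))
\]
is rainbow with probability $R$. At most two of them are rainbow at once, since
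otherwise the four answers would be pairwise distinct. Hence with probability at
least $3R/2$ some triple is rainbow, and then $h_e(x,y,z)$ equals one of the four
answers. The monochromatic edges have total weight at least
\[
\frac45\cdot\frac14\cdot\frac{3R}2+\frac\delta5
\ \ge\ \frac{1-3\delta}{15}-\frac95\,\tau+\frac\delta5
\ =\ \frac1{15}-\frac95\,\tau
\ >\ \frac1{15}-\eps.\qedhere
\]
\end{proof}

\end{document}
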